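\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill$\Box$\par\medskip}

\begin{document}

\title{Moderate deviations for spectral measures of\\ log-gases and Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove moderate deviation principles for the weighted spectral measure of two general classes of random matrices. They hold for the Kolmogorov distance, jointly with all moments, and at every moderate speed. For $\beta$-ensembles with a H\"older continuous potential, the rate function is a squared $L^2$-norm. The equilibrium measure may have several cuts, hard edges or critical points, and $\beta$ may vary with the dimension. For Wigner matrices with sub-Gaussian entries, the rate function differs from the Gaussian one in at most two Chebyshev coefficients, which depend on the tails of the diagonal entries and on the fourth moment of the other entries. Earlier results covered the Gaussian, Laguerre and Jacobi ensembles in the moment topology.
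\end{abstract}

\section{Introduction}

The Gaussian ensembles of random matrix theory belong to two larger families. Log-gases keep the form of the eigenvalue density and allow a general potential, while Wigner matrices keep the independence of the entries and allow a general distribution. In both families the empirical eigenvalue distribution
\begin{align*}
\hat\mu_n=\frac1n\sum_{i=1}^n\delta_{\lambda_i}
\end{align*}
has a deterministic limit $\sigma$, see \cite{agz}. The eigenvectors $u_1,\dots,u_n$ enter through the spectral measure
\begin{align}\label{spec}
\mu_n=\sum_{i=1}^n w_i\delta_{\lambda_i},\qquad w_i=|\langle u_i,e_1\rangle|^2 .
\end{align}
For a matrix $W$ it satisfies $\int f\,d\mu_n=f(W)_{1,1}$. In particular, its distribution function records the top entries of the spectral projections of $W$.

We study the deviations of $\mu_n$ from $\sigma$. Random elements $\xi_n$ of a metric space satisfy a large deviation principle (LDP) with speed $a_n\to\infty$ and lower semicontinuous rate function $\I\geq0$ if
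\begin{itemize}
\item[(i)] $\limsup_n a_n^{-1}\log\P(\xi_n\in\mathcal F)\leq-\inf_{\mathcal F}\I$ for every closed set $\mathcal F$,
\item[(ii)] $\liminf_n a_n^{-1}\log\P(\xi_n\in\mathcal O)\geq-\inf_{\mathcal O}\I$ for every open set $\mathcal O$.
\end{itemize}
A rate function with compact level sets is called good. Our space is not separable, so, as for empirical processes, we use outer probability in (i) and inner probability in (ii). An LDP on a scale between the central limit theorem and the law of large numbers is called a moderate deviation principle (MDP).

Large deviations of $\mu_n$ for log-gases were obtained by \cite{gr} and \cite{gnr}, and for the Gaussian ensemble at high temperature by \cite{gn26}. Central limit theorems were proved by \cite{dn} and \cite{duy} for the classical ensembles, and by \cite{prs} and \cite{es} for Wigner matrices. On the moderate scale, \cite{de} treat the unweighted counting function of certain Wigner matrices. The work closest to ours is \cite{nagel}. It gives the MDP for $\sqrt{n/a_n}(\mu_n-\sigma)$ for the Gaussian, Laguerre and Jacobi ensembles with fixed parameters, in the topology of convergence of moments. \cite{gn25} prove an MDP for the moment sequence of a Laguerre ensemble whose parameter grows faster than $n$, a regime we do not consider. Both papers rely on tridiagonal models built from independent variables.

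We extend the theorem of \cite{nagel} in three directions. First, the topology is strengthened to include uniform convergence of distribution functions. Second, Theorem \ref{loggas} allows any confining H\"older potential, and a range of inverse temperatures $\beta_n$ that is optimal up to logarithms. Third, Theorem \ref{wigner} treats sub-Gaussian Wigner matrices, where a new rate function appears. To our knowledge, no MDP for $\mu_n$ was known for general potentials or for non-Gaussian Wigner matrices, even in the moment topology.

The proof has two steps, as is usual for empirical processes (\cite{wu}): an exponential bound for the oscillation of the distribution function, and an MDP for polynomial test functions. The use of orthonormal polynomials as coordinates comes from \cite{nagel}. Both steps require $\hat\mu_n-\sigma$ to be negligible at every moderate speed. For log-gases, the rigidity estimates of \cite{bey} and \cite{bmp} assume a smooth potential and a regular equilibrium measure, so we prove an estimate without these assumptions (Proposition \ref{rigid}). It combines the one-particle resampling used for planar gases by \cite{ameur} and \cite{ar} with a discrepancy argument for simple zeros in the manner of \cite{blatt} and \cite{totik}. For Wigner matrices we use the Schur complement, as \cite{prs} do. Their central limit theorem for quadratic forms is replaced by an expansion of the Laplace transform that is uniform in the matrix (Proposition \ref{quad}).

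Section 2 describes the ensembles and states the results. Section 3 collects the tools and the results we quote, and the proofs are in Section 4.

\section{Log-gases and Wigner matrices, results}

For a finite signed measure $\nu$ on $\R$ with compact support, write $\nu(f)=\int f\,d\nu$, $m_k(\nu)=\nu(x^k)$, $F_\nu(x)=\nu((-\infty,x])$ and $\|\nu\|_K=\sup_x|F_\nu(x)|$. Let $\M$ be the space of such measures with total mass zero, with the metric
\begin{align*}
d(\mu,\nu)=\|\mu-\nu\|_K+\sum_{k\geq1}2^{-k}\min\{1,|m_k(\mu-\nu)|\}.
\end{align*}
The map $\nu\mapsto\nu(f)$ is continuous if $f$ is a polynomial or has bounded variation.

We begin with log-gases. Let $S\subset\R$ be a finite union of closed intervals of positive, possibly infinite, length. Let $V:S\to(-\infty,\infty]$ be continuous, not identically $\infty$, and H\"older continuous on each compact subset of $\{V<\infty\}$. If $S$ is unbounded, assume $\liminf_{|x|\to\infty}V(x)/\log|x|>2$. Let $u(x)=\prod_j|x-t_j|^{\gamma_j}$ be a finite, possibly empty, product with distinct $t_j\in\R$ and $\gamma_j>-1$. The eigenvalues have a density on $S^n$ proportional to
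\begin{align}\label{density}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n e^{-\frac{\beta n}{2}V(\lambda_i)}u(\lambda_i),
\end{align}
which is integrable once $\beta n$ is large. The weights in \eqref{spec} are independent of the eigenvalues and have the Dirichlet distribution with all parameters $\beta/2$. For $\beta\in\{1,2,4\}$ this is the law of the spectral measure of the corresponding invariant matrix model. The limit $\sigma$ is the equilibrium measure, the unique probability measure on $S$ minimising $\int V d\mu-\iint\log|x-y|\,\mu(dx)\mu(dy)$.

\begin{thm}\label{loggas}
Let $\mu_n$ be the spectral measure of the log-gas \eqref{density}, where $\beta=\beta_n$ satisfies
\begin{align}\label{range}
\frac{(\log n)^3}{n}\leq\beta_n\leq\frac{n}{(\log n)^4}
\end{align}
for large $n$. Let $a_n\to\infty$ and $a_n/(n\beta_n)\to0$. Then $\sqrt{n\beta_n/(2a_n)}\,(\mu_n-\sigma)$ satisfies the MDP in $(\M,d)$ with speed $a_n$ and good rate function
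\begin{align*}
\I(\mu)=\frac12\int\Big(\frac{d\mu}{d\sigma}\Big)^2d\sigma
\end{align*}
if $\mu\ll\sigma$, and $\I(\mu)=\infty$ otherwise.
\end{thm}

For fixed $\beta$, the rate function of $\sqrt{n/a_n}(\mu_n-\sigma)$ is therefore $\frac\beta4\int(d\mu/d\sigma)^2d\sigma$. The theorem of \cite{nagel} follows by taking $V=x^2/2$ on $\R$, $V=x$ on $[0,\infty)$ or $V=0$ on $[0,1]$, with the appropriate $u$, and weakening the topology. The stronger topology gives, for example,
\begin{align*}
\lim_{n\to\infty}\frac1{a_n}\log\P\Big(\|\mu_n-\sigma\|_K\geq t\sqrt{a_n/n}\Big)=-\beta t^2,\qquad t>0 .
\end{align*}
Indeed, $\|h\sigma\|_K\leq\frac12\|h\|_{L^2(\sigma)}$ if $\sigma(h)=0$, with equality when $h$ is constant on each side of a median.

Only the logarithms in \eqref{range} could be improved. There is no admissible speed unless $n\beta_n\to\infty$. If $\beta_n/n\to\infty$, the conclusion fails for $a_n=\sqrt{\beta_n/n}$, because $\sigma$ has no atoms and so $\|\mu_n-\sigma\|_K\geq1/(2n)$.

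\medskip

We turn to Wigner matrices $W=X/\sqrt n$. Here $X$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with independent entries on and above the diagonal. The diagonal entries are copies of a real variable $\chi_0$, and those above the diagonal are copies of $\chi$. Both variables are centred, do not depend on $n$, and are sub-Gaussian, meaning that $\E e^{c|\chi|^2}$ and $\E e^{c\chi_0^2}$ are finite for some $c>0$. We assume $\E|\chi|^2=1$ and, if $\beta=2$, that $\re\chi$ and $\im\chi$ are independent with variance $\frac12$. Set
\begin{align*}
\kappa=\E|\chi|^4-1 .
\end{align*}
The limit $\sigma$ is now the semicircle law $\rho$ on $[-2,2]$. In both models, $p_0,p_1,\dots$ denote the orthonormal polynomials of $\sigma$. For $\rho$ they are the Chebyshev polynomials $p_0=1$, $p_1=x$, $p_{k+1}=xp_k-p_{k-1}$.

\begin{thm}\label{wigner}
Let $\mu_n$ be the spectral measure of $W$, and let $a_n\to\infty$ and $a_n/n\to0$. Suppose that $\chi_0/\sqrt{a_n}$ satisfies an LDP with speed $a_n$ and rate function $J$. Then $\sqrt{n/a_n}\,(\mu_n-\rho)$ satisfies the MDP in $(\M,d)$ with speed $a_n$ and good rate function
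\begin{align*}
\I(\mu)=J\big(\mu(p_1)\big)+\frac{\mu(p_2)^2}{2\kappa}+\frac\beta4\sum_{k\geq3}\mu(p_k)^2 .
\end{align*}
If $\kappa=0$, the middle term is $0$ for $\mu(p_2)=0$ and $\infty$ otherwise. The rate is finite only if $\mu$ has a density in $L^2(\rho)$.
\end{thm}

If $\chi_0\sim\mathcal N(0,2/\beta)$ and $\kappa=2/\beta$, we recover the rate function of the Gaussian ensemble. If $\chi_0$ is bounded, the hypothesis holds with $J(0)=0$ and $J=\infty$ elsewhere. Thus for a symmetric matrix of random signs the rate is $\frac14\int(d\mu/d\rho)^2d\rho$ if $m_1(\mu)=m_2(\mu)=0$, and infinite otherwise.

From now on we put
\begin{align*}
\xi_n=\frac{\mu_n-\sigma}{\delta},\qquad
\delta=\delta_n=\begin{cases}\sqrt{2a_n/(n\beta_n)}&\text{for log-gases,}\\ \sqrt{a_n/n}&\text{for Wigner matrices.}\end{cases}
\end{align*}
The LDP for $\chi_0$ in Theorem \ref{wigner} is necessary, since $m_1(\xi_n)=X_{11}/\sqrt{a_n}$. The tail assumption on $\chi$ cannot be relaxed either if all speeds are to be covered. Suppose that $\kappa<\infty$ but $\chi$ is not sub-Gaussian. Choose an increasing sequence $t_k\geq k^4$ with $\P(|\chi|^2\geq t_k)\geq e^{-t_k/k^4}$, and a speed with $a_n=t_k/k^3$ at $n=\lceil kt_k\rceil$. For these $n$, the event $|X_{12}|^2\geq t_k$ and Chebyshev's inequality for the rest of the first row give $\P(m_2(\xi_n)\geq k/2)\geq\frac12e^{-a_n/k}$ when $k$ is large. This rules out an LDP with a good rate function.

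\medskip

We say that events hold with overwhelming probability (w.o.p.) if their complements have probability at most $e^{-La_n}$ for every $L$ and all large $n$. Conditioning on such events does not affect an LDP with speed $a_n$. Let
\begin{align*}
\omega(\nu,r)=\sup_{|x-y|\leq r}|F_\nu(x)-F_\nu(y)| .
\end{align*}
The two steps of the proof are the following statements. They hold under the assumptions of either theorem.

\begin{lem}\label{osc}
There is an $R$ such that $\sigma$ and, w.o.p., $\mu_n$ are supported in $[-R,R]$. Moreover, for every $\eps>0$,
\begin{align*}
\lim_{r\to0}\limsup_{n\to\infty}\frac1{a_n}\log\P\big(\omega(\xi_n,r)>\eps\big)=-\infty .
\end{align*}
\end{lem}

\begin{thm}\label{moments}
For every $k$, the vector $(\xi_n(p_1),\dots,\xi_n(p_k))$ satisfies the LDP with speed $a_n$ and good rate function $\sum_{j=1}^k\I_j(h_j)$. For log-gases, $\I_j(t)=t^2/2$. For Wigner matrices, $\I_1=J$, $\I_2(t)=t^2/(2\kappa)$ and $\I_j(t)=\beta t^2/4$ for $j\geq3$.
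\end{thm}

\section{Logarithmic potentials, resolvent representations}

The letters $C,c$ denote positive constants that may change from line to line. They depend only on $(S,V,u)$ or on the laws of $\chi$ and $\chi_0$. The dimension $n$ is always assumed to be large.

For $z=E+iy$ with $y>0$, define
\begin{align*}
\Psi_\nu(z)=\int\log(t-z)\,\nu(dt),\qquad s_\nu(z)=-\Psi_\nu'(z)=\int\frac{\nu(dt)}{t-z},
\end{align*}
with the principal branch of the logarithm. If $\nu\in\M$ is supported in $[-R,R]$ and $f$ is $C^1$, integration by parts gives
\begin{align}\label{parts}
\nu(f)=-\int_{-R}^Rf'F_\nu\,dx,\qquad |s_\nu(z)|\leq\|\nu\|_K\min\Big\{\frac\pi y,\frac{2R}{y^2}\Big\}.
\end{align}
We smooth the distribution function by setting
\begin{align*}
F^\eta_\nu(E)=-\frac1\pi\im\Psi_\nu(E+i\eta)=\int\Big(\frac12+\frac1\pi\arctan\frac{E-t}{\eta}\Big)\nu(dt).
\end{align*}
The integrand differs from $1_{\{t\leq E\}}$ by at most $\min\{1,\eta/|t-E|\}$, which equals $\int_\eta^\infty\eta y^{-2}1_{\{|t-E|\leq y\}}dy$. A probability measure $\nu$ satisfies $\nu([E-y,E+y])\leq2y\im s_\nu(E+iy)$, and therefore
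\begin{align}\label{smooth}
|F_\nu(E)-F_\nu^\eta(E)|\leq2\eta\int_\eta^\infty|s_\nu(E+iy)|\,\frac{dy}{y}.
\end{align}

\medskip

For log-gases we use two results from \cite{st}. Let $g_\nu(z)=\int\log|z-t|\,\nu(dt)$ and $g=g_\sigma$. By their Theorem I.1.3, $\sigma$ has finite logarithmic energy (hence no atoms) and compact support $\Sigma$. After adding a constant to $V$,
\begin{align}\label{frostman}
g\geq V/2\ \text{ on }\Sigma,\qquad g\leq V/2\ \text{ on $S$ outside a set of capacity zero.}
\end{align}
Sets of capacity zero are null for every measure of finite energy. The second result is the principle of domination, their Theorem II.3.2. Let $\mu,\nu$ be compactly supported probability measures on $\C$, where $\mu$ has finite energy, and let $a\in\R$. If $g_\nu\leq g_\mu+a$ holds $\mu$-almost everywhere, then it holds on all of $\C$.

\medskip

For a Wigner matrix, write
\begin{align*}
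W=\begin{pmatrix}b&x^*/\sqrt n\\ x/\sqrt n&H\end{pmatrix},\qquad G(z)=(H-z)^{-1},
\end{align*}
so that $b$, $x$ and $H$ are independent. We have $1/s_\rho=-z-s_\rho$ and $|s_\rho|\leq1$. The Schur complement formula thus reads
\begin{align}\label{schur}
s_{\mu_n}=\frac1{b-z-\frac1nx^*Gx}=\frac{s_\rho}{1-s_\rho\Delta},\qquad \Delta=\frac1nx^*Gx-s_\rho-b .
\end{align}

We quote four estimates. The first is the norm bound of \citet[Theorem 4.4.5]{ver}, applied to the real and imaginary parts of the two triangles of $X$. It gives an $R\geq2$ with
\begin{align}\label{norm}
\P(\|W\|>R)\leq e^{-n}.
\end{align}

Second, let $Q_A=x^*Ax-\tr A$ for a deterministic matrix $A$ and a vector $x$ of independent copies of $\chi$. The Hanson--Wright inequality \citep[Theorem 1.1]{rv}, applied to real and imaginary parts, states that $\P(|Q_A|>t)\leq C\exp(-c\min\{t^2/\|A\|_{HS}^2,t/\|A\|\})$. We use it in the integrated forms
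\begin{align}
(\E|Q_A|^p)^{1/p}&\leq C\big(\sqrt p\,\|A\|_{HS}+p\|A\|\big),&&p\geq1,\label{hw1}\\
\log\E e^{tQ_A}&\leq Ct^2\|A\|_{HS}^2,&&A=A^*,\ |t|\,\|A\|\leq c.\label{hw2}
\end{align}

Third, let $Y$ have independent coordinates in $[-K,K]$, and let $f$ be convex and $1$-Lipschitz. Then $f(Y)$ deviates from its median by $t$ or more with probability at most $4e^{-t^2/(16K^2)}$ \citep[Theorem 6.6]{tal}.

Fourth, let $\tilde\mu_n$ be the empirical eigenvalue distribution of $X/(n-1+\E\chi_0^2)^{1/2}$. Theorem 2.2 of \cite{eyy}, with the largest admissible value of its parameter $L$, gives a $\phi>0$ such that
\begin{align*}
\P\Big(\sup_{|E|\leq5}|F_{\tilde\mu_n}(E)-F_\rho(E)|\geq\frac{(10n)^{1/10}}n\Big)\leq C\exp\big(-c(10n)^{\phi/10}\big).
\end{align*}
By monotonicity the restriction on $E$ can be dropped, and changing the normalisation to $\sqrt n$ costs $O(1/n)$. Hence, for some $c_0\in(0,1)$,
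\begin{align}\label{eyy}
\P\big(\|\hat\mu_n-\rho\|_K>n^{-4/5}\big)\leq\exp(-n^{c_0}).
\end{align}

\section{Proofs}

We first show that the fluctuations of the eigenvalues are negligible in both models.

\begin{prop}\label{rigid}
Consider the log-gas \eqref{density} with $\beta n\geq(\log n)^3$. There are constants $R,C_0,C,c$, not depending on $\beta$, such that $\P(\max_i|\lambda_i|>R)\leq e^{-c\beta n}$ and
\begin{align*}
\P\Big(\|\hat\mu_n-\sigma\|_K>C\eps\log\frac1\eps\Big)\leq e^{-c\beta n\eps}
\quad\text{for}\quad C_0\Big(1+\frac1\beta\Big)\frac{\log n}n\leq\eps\leq\frac12 .
\end{align*}
\end{prop}

\proof
\emph{Step 1: $g$ is H\"older continuous.} Results of this type are known in potential theory, and we include a short proof. By \eqref{frostman}, $V$ is finite on $\Sigma$. So it is H\"older continuous, with some exponent $\alpha_0\leq1$, on a neighbourhood of $\Sigma$ in $S$. Let $x\in\Sigma$, and let $I\subset S$ be an interval of small length $\ell$ containing $x$, with arcsine distribution $\nu_I$. The Green function $g_{\nu_I}-\log(\ell/4)$ vanishes on $I$ and is at most $C\sqrt{\operatorname{dist}(z,I)/\ell}$ at $z$. By \eqref{frostman}, $g\leq g(x)+C\ell^{\alpha_0}$ holds $\nu_I$-almost everywhere. Domination yields
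\begin{align*}
g(x+h)\leq g(x)+C\ell^{\alpha_0}+C\sqrt{|h|/\ell},\qquad h\in\C .
\end{align*}
For small $|h|$ take $\ell=|h|^{1/2}$ and put $\alpha=\alpha_0/4$. Then $g(x+h)\leq g(x)+C|h|^\alpha$ for all $x\in\Sigma$. Since $g(\cdot+h)$ is the potential of a translate of $\sigma$, domination extends this inequality to all $x\in\C$. Consequently
\begin{align}\label{holder}
|g(z)-g(z')|\leq C|z-z'|^\alpha\ \ \text{if }|z-z'|\leq1,\qquad |s_\sigma(E+iy)|\leq Cy^{\alpha-1}.
\end{align}
The second bound is the gradient estimate for harmonic functions if $y\leq1$, and is trivial if $y>1$. By continuity, $\zeta=V/2-g$ is nonnegative on $S$ and zero on $\Sigma$. Fix $R\geq2$ with $\Sigma\subset[-R,R]$ and $\zeta(x)\geq c\log|x|$ for $x\in S$, $|x|\geq R$.

\smallskip
\emph{Step 2: resampling one eigenvalue.} Set $r=n^{-1/\alpha}$ and
\begin{align*}
P_i(z)=\prod_{j\neq i}(z-\lambda_j),\qquad v_i=\log|P_i|-ng,\qquad M_i=\sup_\C v_i .
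\end{align*}
The function $v_i$ is upper semicontinuous, is subharmonic off $\Sigma$, and tends to $-\infty$ at infinity. Hence $M_i=v_i(x_i)$ for some $x_i\in\Sigma$.

Suppose $v_i(z_0)\geq M_i-A$ with $A\geq0$. By \eqref{holder}, $|P_i|\leq e^{A+C}|P_i(z_0)|$ on the disc of radius $r$ around $z_0$. The Schwarz lemma then gives a constant $c_1\in(0,\frac14]$ with
\begin{align}\label{schwarz}
|P_i(z)|\geq\tfrac12|P_i(z_0)|\qquad\text{for }|z-z_0|\leq c_1re^{-A}.
\end{align}

Given the other eigenvalues, $\lambda_i$ has a density on $S$ proportional to $e^{\beta(v_i-n\zeta)}u$. Apply \eqref{schwarz} with $z_0=x_i$ and $A=0$. On an interval $I\subset S$ of length $c_1r$ containing $x_i$, we obtain
\begin{align*}
v_i-n\zeta=\log|P_i|-nV/2\geq M_i-C .
\end{align*}
Also $\int_Iu\,dx\geq n^{-C}$. The conditional density of $\lambda_i$ is therefore at most
\begin{align}\label{cond}
e^{C\beta}n^C\exp\big(\beta(v_i(x)-M_i-n\zeta(x))\big)u(x).
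\end{align}
Integrating over $|x|>R$ and summing over $i$ gives
\begin{align*}
\P(\max_i|\lambda_i|>R)\leq e^{C\beta}n^C\int_{|x|>R}|x|^{-c\beta n}u(x)\,dx\leq e^{-c'\beta n}.
\end{align*}
Now let $A=n\eps$. By \eqref{cond}, the probability that some $i$ satisfies $|\lambda_i|\leq R$ and $v_i(\lambda_i)<M_i-A$ is at most $e^{C\beta}n^Ce^{-\beta A}$. This is at most $e^{-\beta A/2}$ if $C_0$ is large. So with probability at least $1-e^{-c\beta n\eps}$,
\begin{align}\label{good}
|\lambda_i|\leq R\quad\text{and}\quad v_i(\lambda_i)\geq M_i-A\qquad\text{for all }i.
\end{align}
The rest of the proof is deterministic and assumes \eqref{good}.

\smallskip
\emph{Step 3: a two-sided bound for the potential.} Let $\nu=\hat\mu_n-\sigma$ and $v=ng_\nu$, so that $v(z)=v_i(z)+\log|z-\lambda_i|$ for each $i$. The function $v$ is harmonic at $\infty$ with $v(\infty)=0$, and subharmonic off $\Sigma$. Its maximum $M$ is thus attained on $\Sigma$, and $0\leq M\leq M_i+\log(2R)$.

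Let $D_i$ be the closed disc of radius $c_1re^{-A}$ around $\lambda_i$. On its boundary, \eqref{holder}, \eqref{schwarz} and \eqref{good} give
\begin{align*}
v\geq v_i(\lambda_i)-C+\log(c_1re^{-A})\geq M-2A-C\log n\geq M-3A,
\end{align*}
provided $C_0$ is large. Outside $\bigcup_iD_i$, including the point $\infty$, the function $v$ is superharmonic, because $-g$ is superharmonic on $\C$. By the minimum principle, $v\geq M-3A$ there. Evaluating at $\infty$ shows that $M\leq3A$. Hence $|v|\leq3A$ on $\{\im z\geq r/2\}$. On this half-plane $v=n\re\Psi_\nu$ is harmonic, and the gradient estimate gives
\begin{align}\label{local}
|s_\nu(E+iy)|\leq C\eps/y,\qquad y\geq r .
\end{align}

\smallskip
\emph{Step 4: the discrepancy.} Take $\eta=\eps^{1/\alpha}\geq r$. Since $\Psi_\nu$ vanishes at infinity, \eqref{local} and \eqref{parts} imply
\begin{align*}
|F_\nu^\eta(E)|\leq C\int_\eta^\infty\min\{\eps y^{-1},y^{-2}\}\,dy\leq C\eps\log(1/\eps).
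\end{align*}
Apply \eqref{smooth} to $\sigma$ and to $\hat\mu_n$, using \eqref{holder} and \eqref{local}. This gives $|F_\nu-F_\nu^\eta|\leq C(\eta^\alpha+\eps)\leq C\eps$.
\QED

In the setting of Theorem \ref{loggas}, choose $\eps=C_0(\delta^{4/3}+n^{-1}\log n)$. This is admissible, since \eqref{range} gives $(\beta n)^{-1}\log n\leq(\beta n)^{-2/3}\leq\delta^{4/3}$. We have $\beta n\eps/a_n\geq c\delta^{-2/3}\to\infty$. Moreover $\eps\log(1/\eps)=o(\delta)$, because $\delta\geq\sqrt{a_n}(\log n)^2/n$. Hence, w.o.p.,
\begin{align}\label{rigid2}
\max_i|\lambda_i|\leq R\qquad\text{and}\qquad\|\hat\mu_n-\sigma\|_K=o(\delta),
\end{align}
where the bound $o(\delta)$ is deterministic.

\begin{prop}\label{wrigid}
In the setting of Theorem \ref{wigner}, there is a $\tau\in(0,\frac14)$ such that $\|\hat\mu_n-\rho\|_K\leq\delta^{1+2\tau}$ w.o.p.
\end{prop}

\proof
Let $\tau=c_0/10$ and $\eps=\delta^{1+2\tau}$, so that $\eps\geq n^{-3/5}$. For those $n$ with $a_n\leq n^{c_0/2}$, the claim follows from \eqref{eyy}. For the other $n$ we use the method of \cite{gz} with a truncation.

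Let $Y$ be the vector of the at most $n^2$ independent real coordinates of $X$. If $\varphi$ is convex and $1$-Lipschitz, then $\hat\mu_n(\varphi)$ is a convex, $\sqrt2/n$-Lipschitz function of $Y$ \citep[Lemma 1.2]{gz}. Put $Y_j'=Y_j1_{\{|Y_j|\leq K\}}$ with $K=C\sqrt{\log n}$. For suitable constants, $\E e^{c|Y-Y'|^2}\leq(1+n^{-2})^{n^2}\leq e$. Together with Talagrand's inequality for $Y'$, this gives a number $m_\varphi$ such that
\begin{align*}
\P(|\hat\mu_n(\varphi)-m_\varphi|>t)\leq C\exp(-cn^2t^2/\log n),\qquad t>0 .
\end{align*}
Let $\ell=\eps/4$ and $f_E(t)=\ell^{-1}((E+\ell-t)_+-(E-t)_+)$. Applying the last bound to both convex parts, we find a number $m_E$ with
\begin{align*}
\P(|\hat\mu_n(f_E)-m_E|>\eps/8)\leq C\exp(-cn^2\eps^4/\log n)\leq\exp(-a_nn^{c_0/20}).
\end{align*}
Here we used $n^2\eps^4=a_n^2\delta^{8\tau}\geq a_nn^{c_0/2-4\tau}$. Comparison with \eqref{eyy} shows that $|m_E-\rho(f_E)|\leq\eps/8+n^{-4/5}$. So w.o.p.\ we have $|\hat\mu_n(f_E)-\rho(f_E)|\leq\eps/2$ at all the $O(n)$ points $E\in\ell\mathbb Z\cap[-3,3]$. Since $1_{(-\infty,E]}\leq f_E\leq1_{(-\infty,E+\ell]}$ and the density of $\rho$ is at most $1/\pi$, monotonicity gives $\|\hat\mu_n-\rho\|_K\leq\eps/2+2\ell/\pi\leq\eps$.
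\QED

The next proposition identifies the leading term in \eqref{hw2}. Its error term is small for every $t\to0$, which is why all moderate speeds can be reached.

\begin{prop}\label{quad}
Let $A$ be an $n\times n$ matrix, real symmetric if $\beta=1$ and Hermitian if $\beta=2$, with $\|A\|\leq1$. Set $\mathsf v(A)=\kappa\sum_iA_{ii}^2+\frac2\beta\sum_{i\neq j}|A_{ij}|^2$. Then for $|t|\leq c$,
\begin{align*}
\Big|\log\E e^{tQ_A}-\frac{t^2}2\mathsf v(A)\Big|\leq Cn|t|^{5/2}.
\end{align*}
\end{prop}

\proof
Replacing $A$ by $-A$ if necessary, assume $t>0$. Let $\Lambda(t)=\log\E e^{tQ_A}\geq0$, and let $\E_t$ be the expectation under the density $e^{tQ_A-\Lambda(t)}$. By convexity and \eqref{hw2}, the relative entropy of this law is $t\Lambda'(t)-\Lambda(t)\leq\Lambda(2t)\leq Cnt^2$. The entropy inequality gives, for any $\E_t$-integrable $Y$,
\begin{align}\label{entropy}
\E_tY\leq\log\E e^Y+Cnt^2 .
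\end{align}

We compute $\Lambda'(t)=\E_tQ_A$ through local fields, as for a spin system. Regard the coordinates of $x$ as elements of $\R^\beta$, with scalar product $w\cdot w'=\re(\bar ww')$. Let $A_0$ be the off-diagonal part of $A$, so that $\|A_0\|\leq2$, and let $y=A_0x$. Then
\begin{align*}
Q_A=\sum_i\big(A_{ii}(|x_i|^2-1)+x_i\cdot y_i\big).
\end{align*}
The field $y_i$ does not depend on $x_i$, and the terms of $Q_A$ involving $x_i$ add up to $A_{ii}|x_i|^2+2x_i\cdot y_i$. Define
\begin{align*}
\psi(s,w)=\log\E\exp\big(s(|\chi|^2-1)+\chi\cdot w\big),\qquad|s|\leq c,\ w\in\R^\beta .
\end{align*}
This function is smooth and convex, and $0\leq\psi\leq C(s^2+|w|^2)$. Conditioning the $i$-th summand on $(x_j)_{j\neq i}$, we obtain
\begin{align*}
\Lambda'(t)=\sum_i\E_tT_i,\qquad T_i=A_{ii}\,\partial_s\psi(tA_{ii},2ty_i)+y_i\cdot\nabla_w\psi(tA_{ii},2ty_i).
\end{align*}
Let $\vartheta=\E|\chi|^2\chi$. The linear parts of $\partial_s\psi$ and $\nabla_w\psi$ at the origin are $\kappa s+\vartheta\cdot w$ and $\vartheta s+w/\beta$. So the linear part of $T_i$ is $tU_i$, where
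\begin{align*}
U_i=\kappa A_{ii}^2+3A_{ii}\,\vartheta\cdot y_i+\tfrac2\beta|y_i|^2 .
\end{align*}

If $t|y_i|\leq1$, Taylor's formula gives $|T_i-tU_i|\leq Ct^2(1+|y_i|)^3$. For $|w|\geq1$ and small $|s|$, convexity and the bounds on $\psi$ give $|\partial_s\psi|\leq C|w|^2$ and $|\nabla_w\psi|\leq C|w|$. Hence $|T_i-tU_i|\leq Ct|y_i|^2$ if $t|y_i|>1$. Put $K=t^{-1/3}$. Treating $|y_i|^2\leq2K$ and $|y_i|^2>2K$ separately, we find in all cases
\begin{align}\label{error}
|T_i-tU_i|\leq Ct^{3/2}+Ct\,(|y_i|^2-K)_+ .
\end{align}

For a set $B$ of indices, $\sum_{i\in B}|y_i|^2$ is a quadratic form in $x$ of norm at most $4$ and rank at most $|B|$. By \eqref{hw2}, $\E\exp(c\sum_{i\in B}|y_i|^2)\leq2^{|B|}$ for small $c$. Therefore
\begin{align*}
\E\exp\Big(c\sum_i(|y_i|^2-K)_+\Big)\leq\sum_Be^{-cK|B|}2^{|B|}=(1+2e^{-cK})^n .
\end{align*}
By \eqref{entropy}, $\E_t\sum_i(|y_i|^2-K)_+\leq Cn(e^{-cK}+t^2)\leq Cnt^2$.

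Finally, let $U=\sum_iU_i-\mathsf v(A)$. It is the sum of $\frac2\beta Q_{A_0^2}$ and a linear form in $x$ whose coefficient vector has length $O(\sqrt n)$. Thus $\log\E e^{\pm tU}\leq Cnt^2$, and \eqref{entropy} gives $|\E_tU|\leq Cnt$. Summing \eqref{error} over $i$, we arrive at $|\Lambda'(t)-t\mathsf v(A)|\leq Cnt^{3/2}$. Integration in $t$ completes the proof.
\QED

\noindent\textbf{Proof of Lemma \ref{osc}:}\\
The statement about the support follows from \eqref{rigid2} and \eqref{norm}.

\smallskip
\emph{Log-gases.} The weights are exchangeable and independent of the eigenvalues, so we may order the eigenvalues increasingly. As in \cite{gnr}, write $w_i=\Gamma_i/T$, where the $\Gamma_i$ are independent $\operatorname{Gamma}(\beta/2,1)$ variables and $T$ is their sum. Let $N=n\beta/2$, so that $N\delta^2=a_n$, and let $Z_k=\sum_{i\leq k}(\Gamma_i-\beta/2)$. With $k(x)=nF_{\hat\mu_n}(x)$,
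\begin{align}\label{bridge}
F_{\mu_n-\hat\mu_n}(x)=\frac1T\Big(Z_{k(x)}-\frac{k(x)}nZ_n\Big).
\end{align}
For $|t|\leq\frac12$ we have
\begin{align}\label{gamma}
\log\E e^{t(\Gamma_i-\beta/2)}=\tfrac\beta2\big(-\log(1-t)-t\big)=\tfrac\beta4t^2(1+O(t)),
\end{align}
and this is at most $\beta t^2/2$. For fixed $\eps>0$ and $q\in(0,1]$, Doob's inequality with $t=\pm\eps\delta/(2q)$ gives
\begin{align}\label{doob}
\P\Big(\max_{k\leq qn}|Z_k|>\eps N\delta\Big)\leq2e^{-\eps^2a_n/(4q)} .
\end{align}
Taking $q=1$ and $\eps$ large shows that $T/N$ lies w.o.p.\ in any fixed neighbourhood of $1$.

Now let $q=2\omega(\sigma,r)$, which tends to $0$ with $r$. By \eqref{rigid2}, w.o.p.\ $|k(x)-k(y)|\leq qn$ whenever $|x-y|\leq r$. Divide the indices into at most $3/q$ consecutive blocks of length $\lfloor qn\rfloor$, the last one possibly shorter. Apply \eqref{doob} to each block and to $Z_n$. Outside an event of probability at most $(8/q)e^{-\eps^2a_n/(4q)}$, we have $q|Z_n|\leq\eps N\delta$, and $|Z_k-Z_l|\leq3\eps N\delta$ for all $|k-l|\leq qn$. With $T\geq N/2$, \eqref{bridge} and \eqref{rigid2} give $\omega(\xi_n,r)\leq8\eps+o(1)$. Hence
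\begin{align*}
\limsup_{n\to\infty}a_n^{-1}\log\P(\omega(\xi_n,r)>9\eps)\leq-\eps^2/(4q),
\end{align*}
which tends to $-\infty$ as $r\to0$.

\smallskip
\emph{Wigner matrices.} Neither this part nor Proposition \ref{wrigid} uses the LDP for $\chi_0$. Let $\hat\mu_H$ be the empirical eigenvalue distribution of $H$. By interlacing, \eqref{norm} and Proposition \ref{wrigid}, w.o.p.
\begin{align}\label{goodH}
\|H\|\leq R,\qquad\|\hat\mu_H-\rho\|_K\leq2\delta^{1+2\tau}.
\end{align}
We condition on such an $H$ and set $\eta=\delta^{1+\tau}$. For $y\geq\eta/2$ we have $\delta^{2\tau}\leq Cy^\tau$, so \eqref{parts} gives
\begin{align}\label{trace}
\Big|\frac1n\tr G(z)-s_\rho(z)\Big|\leq\frac{C\delta^{1+2\tau}}y\leq C\delta y^{\tau-1}\leq C\delta^{\tau^2}.
\end{align}
In particular $\|G\|_{HS}^2=y^{-1}\im\tr G\leq2n/y$. By \eqref{hw1}, the analytic function $Z(z)=\frac1nQ_{G(z)}$ satisfies
\begin{align}\label{Zp}
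(\E|Z(z)|^p)^{1/p}\leq C\Big(\sqrt{\frac p{ny}}+\frac p{ny}\Big),\qquad y\geq\eta/2 .
\end{align}

We make this bound uniform on $\mathcal D=\{|E|\leq R+1,\ \eta\leq y\leq1\}$. Fix $L\geq1$. For each $j\geq0$ with $y_j=2^j\eta\leq1$, cover $\mathcal D\cap\{y_j\leq y\leq2y_j\}$ by at most $C/y_j$ discs of radius $y_j/4$ centred in this set. Let $B$ be one of these discs and take $p=La_ny_j^{-1/2}$. Then $p/(ny_j)=L\delta^2y_j^{-3/2}\leq1$ for large $n$, since $\tau<\frac14$. As $|Z|^p$ is subharmonic, its supremum on $B$ is at most four times its average over the concentric disc of twice the radius. Thus \eqref{Zp} yields
\begin{align*}
\E\sup_B|Z|^p\leq4\big(C\sqrt L\,\delta y_j^{-3/4}\big)^p .
\end{align*}
By Markov's inequality, $\sup_B|Z|\leq eC\sqrt L\,\delta y_j^{-3/4}$ outside an event of probability $4e^{-p}$. These probabilities add up to at most
\begin{align*}
C\sum_jy_j^{-1}\exp\big(-La_ny_j^{-1/2}\big)\leq Ce^{-La_n}.
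\end{align*}
Also $\P(|b|>C\sqrt L\,\delta)\leq Ce^{-La_n}$. Together with \eqref{trace}, this shows that $|\Delta|\leq C\sqrt L\,\delta y^{\tau-1}\leq\frac12$ on $\mathcal D$ with probability at least $1-Ce^{-La_n}$. On this event \eqref{schur} gives
\begin{align}\label{sbound}
|s_{\xi_n}(z)|\leq C\sqrt L\,y^{\tau-1},\qquad|s_{\mu_n}(z)|\leq2,\qquad z\in\mathcal D .
\end{align}

Fix $r\in(0,1)$ and let $E,E'\in[-R-1,R+1]$ with $|E-E'|\leq r$. Integrate $s_{\xi_n}$ along the polygon through $E+i\eta$, $E+ir$, $E'+ir$ and $E'+i\eta$. This gives $|F_{\xi_n}^\eta(E)-F_{\xi_n}^\eta(E')|\leq C\sqrt L\,r^\tau$. Next apply \eqref{smooth} to $\mu_n$ and $\rho$, using \eqref{sbound} for $y\leq1$ and the trivial bound $1/y$ for $y>1$. We get
\begin{align*}
|F_{\xi_n}(E)-F_{\xi_n}^\eta(E)|\leq C\delta^{-1}\eta\log(1/\eta)\to0 .
\end{align*}
Finally, $F_{\xi_n}$ vanishes outside $[-R,R]$ w.o.p. So $\omega(\xi_n,r)\leq C\sqrt L\,r^\tau+o(1)$ with probability at least $1-Ce^{-La_n}$. Since $L$ is arbitrary, the lemma follows.
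\QED

\noindent\textbf{Proof of Theorem \ref{moments}:}\\
\emph{Log-gases.} For $j\geq1$ we have $\xi_n(p_j)=(N/T)Y_j$, where $Y_j=(N\delta)^{-1}\sum_i\Gamma_ip_j(\lambda_i)$. Let $p=\sum_{j=1}^k\theta_jp_j$. By \eqref{gamma} and \eqref{parts}, uniformly on the event \eqref{rigid2},
\begin{align*}
\frac1{a_n}\log\E\big[e^{a_n\sum_j\theta_jY_j}\,\big|\,\lambda\big]
=\frac{\hat\mu_n(p)}\delta+\frac{1+O(\delta)}2\hat\mu_n(p^2)\longrightarrow\frac12\sum_j\theta_j^2 .
\end{align*}
We condition on this event and apply the G\"artner--Ellis theorem \citep[Theorem 2.3.6]{dz}. This proves the stated LDP for $(Y_1,\dots,Y_k)$. This vector is exponentially tight, and $N/T$ lies w.o.p.\ in any neighbourhood of $1$. It is therefore exponentially equivalent to $(\xi_n(p_j))_{j\leq k}$.

\smallskip
\emph{Wigner matrices.} We first show that for every polynomial $p$ and every $\eps>0$, w.o.p.
\begin{align}\label{diag}
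\max_i|p(H)_{ii}-\rho(p)|\leq\eps .
\end{align}
Apply Lemma \ref{osc} to the Wigner matrix $\sqrt{n/(n-1)}\,H$, with the speed $a_n'=\max\{a_n,\log n\}$. Any $\nu\in\M$ supported in $[-R,R]$ satisfies $\|\nu\|_K\leq(2R/r+2)\,\omega(\nu,r)$. So for every $L$, with probability at least $1-e^{-La_n'}$, the spectral measure of this matrix is supported in $[-R,R]$ and has Kolmogorov distance $O(\sqrt{a_n'/n})$ from $\rho$. By \eqref{parts}, $p(H)_{11}=\rho(p)+o(1)$ on this event. All diagonal entries of $p(H)$ have the same law, and $ne^{-La_n'}\leq e^{-(L-1)a_n}$ for $L\geq1$. This proves \eqref{diag}. By a diagonal argument, we may let $\eps=\eps_n$ tend to $0$ slowly.

Define
\begin{align*}
b_1=b,\qquad b_{j+2}=\frac1nx^*p_j(H)x-\rho(p_j),\quad j\geq0 .
\end{align*}
Consider the event that $H$ satisfies \eqref{goodH}, as well as \eqref{diag} with $\eps_n$ for $p_0,\dots,p_k$. Let $p=\sum_{j=0}^k\theta_jp_j$. Uniformly on this event, $\|p(H)\|$ is bounded, $\frac1n\tr p(H)=\rho(p)+o(\delta)$, and
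\begin{align*}
\frac{\mathsf v(p(H))}n=\frac2{\beta n}\tr p(H)^2+\Big(\kappa-\frac2\beta\Big)\frac1n\sum_ip(H)_{ii}^2\longrightarrow\kappa\theta_0^2+\frac2\beta\sum_{j=1}^k\theta_j^2 .
\end{align*}
Since $a_n/(n\delta)=\delta$ and $n\delta^{5/2}=o(a_n)$, Proposition \ref{quad} gives
\begin{align*}
\frac1{a_n}\log\E\Big[\exp\Big(a_n\sum_{j=0}^k\theta_j\frac{b_{j+2}}\delta\Big)\,\Big|\,H\Big]\longrightarrow\frac\kappa2\theta_0^2+\frac1\beta\sum_{j=1}^k\theta_j^2 .
\end{align*}
By the G\"artner--Ellis theorem, $(b_2,\dots,b_{k+2})/\delta$ satisfies the LDP with rate function $\sum_{j=2}^{k+2}\I_j(h_j)$. The variable $b_1/\delta=X_{11}/\sqrt{a_n}$ is independent of this vector and has rate function $J$. The sub-Gaussian tail of $\chi_0$ and the lower bound of its LDP imply $J(t)\geq ct^2$, so $J$ is good. Hence $(b_1,\dots,b_k)/\delta$ satisfies the LDP claimed in the theorem.

It remains to compare this vector with $(\xi_n(p_j))_{j\leq k}$. For $z=w+1/w$ with $w$ small, the generating function of the Chebyshev polynomials gives $(t-z)^{-1}=-\sum_{j\geq0}p_j(t)w^{j+1}$. Thus $s_\rho=-w$ and $s_\rho\Delta=\sum_{j\geq1}b_jw^j$, and \eqref{schur} becomes
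\begin{align*}
\sum_{j\geq0}\mu_n(p_j)w^j=\Big(1-\sum_{j\geq1}b_jw^j\Big)^{-1}.
\end{align*}
Consequently $\mu_n(p_j)-b_j$ is a fixed polynomial in $b_1,\dots,b_{j-1}$ without constant or linear terms. If $\max_{j\leq k}|b_j|\leq M\delta$ for a fixed $M$, then $\xi_n(p_j)=b_j/\delta+O(\delta)$. By exponential tightness, the two vectors are exponentially equivalent.
\QED

\noindent\textbf{Proof of Theorems \ref{loggas} and \ref{wigner}:}\\
Define $\Phi:\M\to\R^{\mathbb N}$ by $\Phi\mu=(\mu(p_k))_{k\geq1}$. This map is injective by the Weierstrass theorem. Let $d_0$ be a translation invariant metric for the product topology. By Theorem \ref{moments} and the Dawson--G\"artner theorem \citep[Theorem 4.6.1]{dz}, $\Phi\xi_n$ satisfies the LDP with good rate function
\begin{align*}
\tilde\I(h)=\sum_{k\geq1}\I_k(h_k)\geq c\sum_{k\geq1}h_k^2 .
\end{align*}
If $\tilde\I(h)<\infty$, then $h=\Phi\mu$ for the measure $\mu=(\sum_kh_kp_k)\sigma\in\M$, whose density is in $L^2(\sigma)$. Injectivity and Parseval's identity show that $\I=\tilde\I\circ\Phi$ in both theorems, and that $\Phi$ maps $\mathcal K_L=\{\I\leq L\}$ bijectively onto the compact set $\{\tilde\I\leq L\}$. By the Cauchy--Schwarz inequality, $\omega(\mu,r)^2\leq CL\,\omega(\sigma,r)$ for $\mu\in\mathcal K_L$.

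Fix $L\geq0$ and $\eps>0$. By Lemma \ref{osc}, we can choose $r$ such that $\omega(\cdot,r)\leq\eps$ on $\mathcal K_L$ and the event
\begin{align*}
\mathcal A_n=\{\operatorname{supp}\xi_n\subset[-R,R],\ \omega(\xi_n,r)\leq\eps\}
\end{align*}
has probability at least $1-e^{-(L+1)a_n}$ for large $n$. Take $\theta$ from Lemma \ref{lift} below. On $\mathcal A_n$, for every $\mu\in\mathcal K_L$,
\begin{align}\label{imply}
d_0(\Phi\xi_n,\Phi\mu)<\theta\quad\Longrightarrow\quad d(\xi_n,\mu)\leq5\eps .
\end{align}
The same implication holds for any two elements of $\mathcal K_L$. As $\eps$ is arbitrary, $\Phi^{-1}$ is continuous on $\Phi\mathcal K_L$. So $\mathcal K_L$ is compact, and $\I$ is a good rate function.

For the lower bound, let $\mathcal O$ be open and let $\mu\in\mathcal O$ with $L=\I(\mu)<\infty$. Choose $\eps$ such that the closed ball of radius $5\eps$ around $\mu$ lies in $\mathcal O$. By \eqref{imply},
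\begin{align*}
\P(\xi_n\in\mathcal O)\geq\P\big(d_0(\Phi\xi_n,\Phi\mu)<\theta\big)-e^{-(L+1)a_n}\geq e^{-(L+o(1))a_n}.
\end{align*}

For the upper bound, let $\mathcal F$ be closed and let $0\leq L<\inf_{\mathcal F}\I$. By compactness we can choose $\eps$ with $5\eps<d(\mathcal F,\mathcal K_L)$. By \eqref{imply},
\begin{align*}
\{\xi_n\in\mathcal F\}\subset\mathcal A_n^c\cup\{d_0(\Phi\xi_n,\Phi\mathcal K_L)\geq\theta\}.
\end{align*}
We have $\tilde\I>L$ on the closed set $\{d_0(\cdot,\Phi\mathcal K_L)\geq\theta\}$. Hence the right-hand side has probability at most $e^{-(L+o(1))a_n}$. Letting $L$ increase to $\inf_{\mathcal F}\I$ completes the proof.
\QED

\begin{lem}\label{lift}
For all $R,r,\eps>0$ there is a $\theta>0$ with the following property. If $\nu\in\M$ is supported in $[-R,R]$ and $d_0(\Phi\nu,0)<\theta$, then $d(\nu,0)\leq2\omega(\nu,r)+\eps$.
\end{lem}

\proof
Divide $[-R,R]$ into finitely many intervals $I$ of positive length at most $r$. For each of them, choose a polynomial $f_I$ whose derivative is within distance $\frac12$ of $1_I/|I|$ in $L^1([-R,R])$. For $x\in I$, \eqref{parts} gives
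\begin{align*}
|F_\nu(x)|\leq\omega(\nu,r)+\Big|\frac1{|I|}\int_IF_\nu\,dt\Big|\leq\omega(\nu,r)+|\nu(f_I)|+\tfrac12\|\nu\|_K .
\end{align*}
Hence $\|\nu\|_K\leq2\omega(\nu,r)+2\max_I|\nu(f_I)|$. Since $\nu(\R)=0$, each $\nu(f_I)$ and each $m_k(\nu)$ is a fixed finite linear combination of the coordinates of $\Phi\nu$. For small $\theta$, the term $2\max_I|\nu(f_I)|$ and the series in the definition of $d$ are therefore both at most $\eps/2$.
\QED

\end{document}
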